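\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the exact controllability to the trajectories of the one-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'arcena-Petisco, Fern\'andez-Cara and Souza proved that the one-dimensional one-phase Stefan problem is locally exactly controllable to the trajectories with nonnegative boundary controls. Their proof rests on a new Carleman inequality for a PDE-ODE system with nonlocal and memory terms on the boundary. We give a shorter proof, in which no such system appears. After two integrations in space, the temperature and the interface are described by one function, and the linearized problem is the heat equation with a Dirichlet condition on the reference interface. One energy estimate shows that the linearization error is superlinear. The theorem then follows by repeated use of the classical null controllability of the heat equation.
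\end{abstract}

\noindent{\bf Keywords:} Stefan problem, controllability to the trajectories, Baiocchi--Duvaut transform, energy estimates, time iteration.

\smallskip
\noindent{\bf Mathematics Subject Classification:} 35R35, 80A22, 93B05, 93C20.

\tableofcontents

\section{Introduction}

The one-phase Stefan problem describes a liquid in contact with a solid that is kept at the melting temperature. Heat reaching the interface melts the solid, so the region filled by the liquid is one of the unknowns. In one dimension, this region is an interval $(0,\ell(t))$, and we act on the system through the temperature at $x=0$.

Fix positive numbers $T$, $\beta$ and $\ell_*$. For a positive continuous function $\ell$, write
\[
Q_\ell(a,b):=\{(x,t): a<t<b,\ 0<x<\ell(t)\},\qquad Q_\ell:=Q_\ell(0,T),
\]
and let $H^{1,2}(Q)$ be the space of functions $u$ with $u,u_x,u_{xx},u_t\in L^2(Q)$. The temperature $u$, the interface $\ell$ and the control $v$ are related by
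\begin{equation}\label{stefan}
\left\{
\begin{array}{ll}
u_t-u_{xx}=0 &\text{in } Q_\ell,\\[2pt]
u(0,t)=v(t),\quad u(\ell(t),t)=0 &\text{in } (0,T),\\[2pt]
\beta\ell'(t)=-u_x(\ell(t),t) &\text{in } (0,T),\\[2pt]
\ell(0)=\ell_0,\quad u(\cdot,0)=u_0.
\end{array}
\right.
\end{equation}
The initial data always satisfy
\begin{equation}\label{data}
\ell_0>\ell_*,\qquad u_0\in H^1(0,\ell_0),\qquad u_0\ge0,\qquad u_0(\ell_0)=0.
\end{equation}
We call {\it trajectory} any solution $(u,\ell,v)\in H^{1,2}(Q_\ell)\times H^1(0,T)\times H^{3/4}(0,T)$ of \eqref{stefan}--\eqref{data} such that $\ell>\ell_*$ and $v\ge0$ in $[0,T]$ and $v(0)=u_0(0)$. We give a new proof of the following theorem of B\'arcena-Petisco, Fern\'andez-Cara and Souza \cite[Theorem 1.1]{BFS}.

\begin{theorem}\label{main}
Let $(\bar u,\bar\ell,\bar v)$ be a trajectory, with initial data $(\bar u_0,\bar\ell_0)$, such that $\bar\ell\in W^{1,\infty}(0,T)$ and $\bar v>0$ in $[0,T]$. There is $\delta>0$ such that, whenever $(u_0,\ell_0)$ satisfies \eqref{data} and
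\begin{equation}\label{small}
|\ell_0-\bar\ell_0|+\|\ell_0u_0(\ell_0\,\cdot)-\bar\ell_0\bar u_0(\bar\ell_0\,\cdot)\|_{H^1(0,1)}\le\delta,
\end{equation}
some trajectory $(u,\ell,v)$ with initial data $(u_0,\ell_0)$ satisfies
\begin{equation}\label{goal}
\ell(T)=\bar\ell(T)\qquad\text{and}\qquad u(\cdot,T)=\bar u(\cdot,T)\ \text{ in }(0,\bar\ell(T)).
\end{equation}
\end{theorem}

\begin{remark}
The statement in \cite{BFS} also assumes that $(y,t)\mapsto\bar u(y\bar\ell(t),t)$ lies in $W^{1,\infty}(0,T;H^1(0,1))$, which we do not need. It is written for $u_0\in H^1_0(0,\ell_0)$. We allow $u_0(0)\neq0$, as one must when $\delta$ is small, because $\bar u_0(0)>0$.
\end{remark}

\begin{remark}
It is observed in \cite{BFS} that the conclusion extends to trajectories without additional regularity and to controls $\bar v\ge0$ with $\bar v\not\equiv0$. Our argument gives both extensions; see Remark~\ref{extension}.
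\end{remark}

We briefly recall the related literature. The null controllability of linear parabolic equations goes back to \cite{FR,LR,FI}, and the estimate of its cost that we use is taken from \cite{DFGZ}. For one-dimensional free-boundary problems, local null controllability results can be found in \cite{FLM,GZ}. The Stefan problem has been treated by flatness, in classes of Gevrey solutions, in \cite{DPRM,CLT}, and a two-dimensional version with surface tension is studied in \cite{GM}.

To our knowledge, the only previous proof of Theorem~\ref{main} is that of \cite{BFS}. There, the unknown domain is mapped onto a cylinder before linearizing. This produces a PDE-ODE system whose adjoint has a boundary condition that is nonlocal in space and time. The authors prove the well-posedness of both systems and a Carleman inequality for the adjoint. They then solve a nonhomogeneous control problem in weighted spaces and apply the Liusternik--Graves theorem. Three ingredients replace these steps here.

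\begin{itemize}
\item We work with the second primitive in space of the enthalpy $u+\beta$. This is the classical transform of Baiocchi and Duvaut \cite{Bai,Duv}, which turns \eqref{stefan} into an obstacle problem. The interface is no longer a separate unknown, so there is no ODE to control.

\item We compare the difference of two transformed trajectories with a solution of the heat equation that vanishes on the reference interface. This choice is suggested by the sensitivity theory of obstacle problems \cite{Mig,Chr}, although no result from that theory is used. The main point of the paper is Lemma~\ref{key}: the squared error is bounded by the {\it cube} of the size of the linear solution.

\item We apply linear null controls on a sequence of shrinking time intervals. This scheme is known: see \cite{ACU}, the earlier iteration in \cite{LTT}, and the survey \cite{Mar}. To obtain regular boundary controls we enlarge the domain, as is done in \cite{BFS}.
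\end{itemize}

The only result from control theory that we quote is Theorem~\ref{classical}, on the linear heat equation with a bounded drift and Dirichlet conditions in a fixed interval.

Section~\ref{sec:prelim} contains the transformation and the error estimate. Theorem~\ref{main} is proved in Section~\ref{sec:control}. In Appendix~\ref{app}, we prove the standard existence results in the form in which they are used.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the norms of $L^2(0,\infty)$ and $L^\infty(0,\infty)$. A function of $H^{1,2}(Q_\ell)$ that vanishes on $x=\ell(t)$ is always extended by zero to $x>\ell(t)$. The extension lies in $H^1((0,\infty)\times(0,T))$, hence in $C^0([0,T];L^2(0,\infty))$.

\subsection{Reformulation in a half-strip}

Let $(u,\ell,v)$ be a trajectory. The weak maximum principle (multiply the equation by the negative part of $u$) gives $u\ge0$. Hence $u_x(\ell(t),t)\le0$ and $\ell$ is nondecreasing. For $x\ge0$ and $t\in[0,T]$, set $\chi:=1_{\{x<\ell(t)\}}$ and
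\begin{equation}\label{defw}
w(x,t):=\int_0^{\ell(t)}(y-x)_+\big(\beta+u(y,t)\big)\,dy .
\end{equation}
Then $w=0$ for $x\ge\ell(t)$ and, since $u\ge0$,
\begin{equation}\label{nondeg}
w\ge\frac\beta2(\ell-x)_+^2,\qquad -w_x\ge\beta(\ell-x)_+ .
\end{equation}
For $x<\ell(t)$, an integration by parts and the Stefan condition give
\[
w_t=\beta\ell'(\ell-x)+\int_x^{\ell}(y-x)u_{yy}\,dy=\big(\beta\ell'+u_x(\ell,t)\big)(\ell-x)+u=u .
\]
Therefore, in the whole half-strip $(0,\infty)\times(0,T)$,
\begin{equation}\label{eqw}
w_t=u,\qquad w_{xx}=u+\beta\chi .
\end{equation}
The function $w(\cdot,t)$ determines the state at time $t$: it is positive exactly on $[0,\ell(t))$, and there $u=w_{xx}-\beta$.

\subsection{Reformulation in terms of null controllability}

Let $(\bar u,\bar\ell,\bar v)$ be any other trajectory, with associated functions $\bar w$ and $\bar\chi$. By \eqref{eqw}, the difference $z:=w-\bar w$ satisfies
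\begin{equation}\label{eqz}
z_t-z_{xx}=-\beta(\chi-\bar\chi),\qquad z(0,t)=z(0,0)+\int_0^t(v-\bar v)\,ds .
\end{equation}
Between the two interfaces, one of $w$, $\bar w$ vanishes, and this shows that
\begin{equation}\label{sign}
(\chi-\bar\chi)\,z\ge0 .
\end{equation}
The two requirements in \eqref{goal} are equivalent to the single condition $z(\cdot,T)=0$.

\subsection{Linearization}

We approximate $z$ by a solution of
\begin{equation}\label{lin}
\zeta_t-\zeta_{xx}=0\ \text{ in }Q_{\bar\ell}(a,b),\qquad \zeta(\bar\ell(t),t)=0\ \text{ in }(a,b).
\end{equation}
The next estimate holds for any two trajectories, with no smallness assumption.

\begin{lemma}\label{key}
Let $0\le a<b\le T$ and let $\zeta\in H^{1,2}(Q_{\bar\ell}(a,b))$ satisfy \eqref{lin} and $\zeta(0,\cdot)=z(0,\cdot)$ in $(a,b)$. Then $r:=z-\zeta$ satisfies
\begin{equation}\label{cubic}
\frac{d}{dt}\|r\|_2^2+\|r_x\|_2^2\le\frac2\beta\,\|\zeta_x\|_\infty^3\qquad\text{a.e. in }(a,b).
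\end{equation}
\end{lemma}

\begin{proof}
Multiply the equations in \eqref{eqz} and \eqref{lin} by $r$, integrate by parts over $(0,\infty)$ and $(0,\bar\ell)$ respectively, and subtract. Since $r(0,t)=0$, we obtain
\[
\frac12\frac{d}{dt}\|r\|_2^2+\|r_x\|_2^2=R,\qquad
R:=-\beta\int_0^\infty(\chi-\bar\chi)\,r\,dx-\zeta_x(\bar\ell,t)\,w(\bar\ell,t),
\]
where $\zeta_x(\bar\ell,t)$ is the derivative from the left. Fix $t$ and put $K:=\|\zeta_x(\cdot,t)\|_\infty$. It suffices to show that $R\le\frac12\|r_x\|_2^2+K^3/\beta$.

Suppose first that $\ell\le\bar\ell$, so that $w(\bar\ell,t)=0$. At a point $x=\bar\ell-\sigma$ of $(\ell,\bar\ell)$, we have $r=-\zeta-\bar w\le K\sigma-\beta\sigma^2/2$ by \eqref{nondeg}. Hence
\[
R=\beta\int_\ell^{\bar\ell}r\,dx\le\beta\int_0^{2K/\beta}\Big(K\sigma-\frac\beta2\sigma^2\Big)\,d\sigma=\frac{2K^3}{3\beta}.
\]

Suppose now that $\ell>\bar\ell$. In $(\bar\ell,\ell)$ we have $r=w\ge0$, so the first term of $R$ is nonpositive. Since $w(\bar\ell,t)=\int_{\bar\ell}^\ell|w_x|\,dx$,
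\[
R-\frac12\|r_x\|_2^2\le\int_{\bar\ell}^{\ell}\Big(K|w_x|-\frac12|w_x|^2\Big)\,dx .
\]
The integrand is at most $K^2/2$. It is positive only where $|w_x|<2K$ and, by \eqref{nondeg}, this forces $\ell-x<2K/\beta$. So the integral is at most $K^3/\beta$.
\end{proof}

The choice $\zeta=0$ shows that
\begin{equation}\label{unique}
z(\cdot,a)=0\ \text{ and }\ z(0,\cdot)=0\text{ in }[a,b]\quad\Longrightarrow\quad z(\cdot,t)=0\ \text{ for all }t\in[a,b].
\end{equation}
In particular, two trajectories with the same initial data coincide for as long as their controls do.

\subsection{Well-posedness}

Let $\lambda\in H^1(a,b)$ be positive and nondecreasing, and consider
\begin{equation}\label{heat}
\phi_t-\phi_{xx}=f\ \text{ in }Q_\lambda(a,b),\qquad \phi(0,t)=\phi(\lambda(t),t)=0,\qquad \phi(\cdot,a)=\phi_a .
\end{equation}
For $p(y,t):=\phi(y\lambda(t),t)$, the equation reads
\begin{equation}\label{fixed}
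\lambda^2p_t-p_{yy}-\lambda\lambda'\,y\,p_y=\lambda^2f(y\lambda,t)\qquad\text{in }(0,1)\times(a,b),
\end{equation}
and the new time $s=\int_a^t\lambda^{-2}$ turns $\lambda^2p_t$ into $p_s$. The next two results are of a classical nature and do not involve controllability. Short proofs are included in Appendix~\ref{app}.

\begin{lemma}\label{linear}
For $f\in L^2(Q_\lambda(a,b))$ and $\phi_a\in H^1_0(0,\lambda(a))$, problem \eqref{heat} has a unique solution in $H^{1,2}(Q_\lambda(a,b))$. With $M^2:=\|\phi_a'\|_2^2+\|f\|_{L^2}^2$, it satisfies
\begin{equation}\label{linest}
\sup_t\|\phi_x\|_2\le M,\qquad \iint_{Q_\lambda(a,b)}(\phi_t^2+\phi_{xx}^2)\le M^2,\qquad \int_a^b\|\phi_x\|_\infty^4\,dt\le4M^4 .
\end{equation}
\end{lemma}

\begin{proposition}\label{exist}
Let $(u_0,\ell_0)$ satisfy \eqref{data} and let $v\in H^{3/4}(0,T)$ be nonnegative, with $v(0)=u_0(0)$. Then there is a unique trajectory with these initial data and this control.
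\end{proposition}

\section{Exact controllability to the trajectories}\label{sec:control}

From now on, $(\bar u,\bar\ell,\bar v)$ is the trajectory of Theorem~\ref{main}, and $C$ denotes positive constants that depend only on this trajectory, $\beta$, $T$ and $\ell_*$. For $0<\tau\le T$, constant factors and powers of $1/\tau$ will be absorbed in $e^{C/\tau}$.

\subsection{Controllability of the linearized problem}

We use the following classical result; see \cite[Theorem 3.1]{DFGZ}, where it is derived from the usual Carleman estimates for the Dirichlet problem.

\begin{theorem}\label{classical}
Let $\omega\subset(0,1)$ be open and nonempty and let $S_0,B_0>0$. There is $C_0>0$ such that, if $0<S\le S_0$, $\|B\|_{L^\infty((0,1)\times(0,S))}\le B_0$ and $p_0\in L^2(0,1)$, then one can find $F\in L^2(\omega\times(0,S))$ with $\|F\|_{L^2}\le e^{C_0/S}\|p_0\|_{L^2}$ for which the solution of
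\[
p_s-p_{yy}+Bp_y=F1_\omega,\qquad p(0,s)=p(1,s)=0,\qquad p(\cdot,0)=p_0
\]
satisfies $p(\cdot,S)=0$.
\end{theorem}

An odd reflection converts it into a result with regular boundary controls.

\begin{proposition}\label{null}
Let $0\le a<a+\tau\le T$ and $\zeta_a\in H^1_0(0,\bar\ell(a))$. There are $\gamma\in C^2(\R)$, supported in $[a,a+\tau]$, and a solution $\zeta\in H^{1,2}(Q_{\bar\ell}(a,T))$ of \eqref{lin} with $b=T$, such that
\[
\zeta(0,\cdot)=\gamma,\qquad\zeta(\cdot,a)=\zeta_a,\qquad\zeta(\cdot,t)=0\ \text{ for }t\ge a+\tau
\]
and
\begin{equation}\label{cost}
\|\gamma\|_{C^2}+\Big(\int_a^T\|\zeta_x\|_\infty^3\,dt\Big)^{1/3}\le e^{C/\tau}\|\zeta_a'\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $L:=\bar\ell(T)$ and extend $\zeta_a$, which is zero beyond $\bar\ell(a)$, to an odd function on $\R$. With this initial value and zero lateral values, consider the equation $\zeta_t-\zeta_{xx}=f$ in $-L<x<\bar\ell(t)$, $a<t<T$. Up to a translation, this is \eqref{heat} with $\lambda=L+\bar\ell\in[L,2L]$.

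The drift in \eqref{fixed} is bounded because $\bar\ell$ is Lipschitz. In the time $s$, the interval $(a,a+\tau)$ becomes $(0,S)$ with $\tau/(4L^2)\le S\le T/L^2$. Thus Theorem~\ref{classical}, with $\omega=(1/8,1/4)$, provides $f$ supported in $\{x\le-L/2,\ t\le a+\tau\}$ such that $\|f\|_{L^2}\le e^{C/\tau}\|\zeta_a'\|_2$ and $\zeta=0$ for $t\ge a+\tau$. By \eqref{linest}, the second term of \eqref{cost} and the supremum of $|\zeta|$ over the enlarged domain are at most $e^{C/\tau}\|\zeta_a'\|_2$.

The even part $\frac12(\zeta(x,t)+\zeta(-x,t))$ solves the homogeneous heat equation for $|x|<\ell_*/2$. It vanishes at $t=a$, since $\zeta_a$ is odd, and for $t\ge a+\tau$. Its extension by zero in time therefore solves the heat equation in $(-\ell_*/2,\ell_*/2)\times\R$. Let $\gamma$ be its value at $x=0$. By interior regularity \cite[Section 2.3.3]{Eva}, $\gamma$ is smooth and $\|\gamma\|_{C^2}\le C\sup|\zeta|$.
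\end{proof}

\subsection{Controllability of the nonlinear system}

Fix $(u_0,\ell_0)$ satisfying \eqref{data} and set $m:=\min\bar v>0$. The function $z_0:=z(\cdot,0)$ depends only on the initial data. We say that $g\in C^2([0,T])$ is {\it admissible} if
\[
g(0)=z_0(0),\qquad g'(0)=u_0(0)-\bar u_0(0),\qquad \bar v+g'\ge0\ \text{ in }[0,T].
\]
In this case, Proposition~\ref{exist} gives a trajectory with initial data $(u_0,\ell_0)$ and control $v=\bar v+g'$. We write $z^g$ for the corresponding difference $w-\bar w$. By \eqref{eqz}, $z^g(0,\cdot)=g$. By \eqref{unique}, $z^g(\cdot,t)$ depends only on the values of $g$ in $[0,t]$.

We look for an admissible $g$ with $z^g(\cdot,T)=0$. It is built by repeating the following correction.

\begin{lemma}\label{step}
There is $A>0$, independent of $(u_0,\ell_0)$, with the following property. Let $g$ be admissible, $0\le a<a+2\tau\le T$ and $0<\eps\le1$, and suppose that
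\[
g=0\ \text{ in }[a,T],\qquad\|z^g_x(\cdot,a)\|_2\le\eps,\qquad e^{A/\tau}\eps\le m .
\]
Then there are an admissible $\tilde g$, equal to $g$ outside $(a,a+\tau)$, and a time $b\in(a+\tau,a+2\tau)$ such that
\[
\|\tilde g-g\|_{C^2}\le e^{A/\tau}\eps,\qquad\|z^{\tilde g}_x(\cdot,b)\|_2\le e^{A/\tau}\eps^{4/3}.
\]
\end{lemma}

\begin{proof}
We first modify $z_a:=z^g(\cdot,a)$ so that it vanishes at $\bar\ell(a)$. Set $h:=(\ell(a)-\bar\ell(a))_+$ and $\mu:=z_a(\bar\ell(a))$. To the right of $\bar\ell(a)$, the function $z_a=w(\cdot,a)$ decreases from $\mu$ to $0$ over an interval of length $h$. By \eqref{nondeg} and the Cauchy--Schwarz inequality,
\[
\frac{\beta^2h^3}{3}\le\|z_a'\|_2^2\le\eps^2,\qquad 0\le\mu\le h^{1/2}\eps\le C\eps^{4/3}.
\]
Define $\zeta_a(x):=z_a(x)-\mu x/\bar\ell(a)$ for $0<x<\bar\ell(a)$. Since $z_a(0)=g(a)=0$, we have $\zeta_a\in H^1_0(0,\bar\ell(a))$. The difference $z_a-\zeta_a$ is bounded by $\mu$ and supported in $[0,\bar\ell(a)+h]$. Hence
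\[
\|\zeta_a'\|_2\le C\eps,\qquad\|z_a-\zeta_a\|_2\le C\eps^{4/3}.
\]

Take $\gamma$ and $\zeta$ from Proposition~\ref{null} and set $\tilde g:=g+\gamma$. If $A$ is large, then $\|\gamma\|_{C^2}\le e^{A/\tau}\eps\le m$, so $\tilde g$ is admissible. Moreover, $z^{\tilde g}(\cdot,a)=z_a$ and $z^{\tilde g}(0,\cdot)=\gamma=\zeta(0,\cdot)$ in $(a,T)$. We integrate \eqref{cubic} over $(a,a+2\tau)$ and use that $\zeta=0$ for $t\ge a+\tau$:
\[
\int_{a+\tau}^{a+2\tau}\|z^{\tilde g}_x\|_2^2\,dt
\le\|z_a-\zeta_a\|_2^2+\frac2\beta\int_a^T\|\zeta_x\|_\infty^3\,dt
\le C\eps^{8/3}+e^{C/\tau}\eps^3 .
\]
Choose a time $b$ at which the integrand on the left does not exceed its mean. The second estimate follows for $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\eps_0\in(0,1)$ with $\eps_0^{5/6}\le m$ and $84A/|\log\eps_0|\le T/2$. Put
\[
\eps_{k+1}:=\eps_k^{7/6},\qquad\tau_k:=\frac{6A}{|\log\eps_k|}=\Big(\frac67\Big)^k\tau_0 .
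\]
Then $e^{A/\tau_k}=\eps_k^{-1/6}$, so that
\begin{equation}\label{param}
e^{A/\tau_k}\eps_k=\eps_k^{5/6}\le m,\qquad e^{A/\tau_k}\eps_k^{4/3}=\eps_{k+1},\qquad\sum_{k\ge0}2\tau_k=14\tau_0\le\frac T2 .
\end{equation}

\smallskip\noindent{\sc 1. The first control.}
Assume \eqref{small} with $\delta\le1$. The substitution $y\mapsto\ell_0y$ in \eqref{defw} gives
\[
w(x,0)=\int_0^1(\ell_0y-x)_+\big(\beta\ell_0+\ell_0u_0(\ell_0y)\big)\,dy .
\]
Hence $\|z_0\|_\infty+\|z_0\|_2\le C\delta$. Also, \eqref{small} implies $|u_0(0)-\bar u_0(0)|\le C\delta$.

Fix a smooth function $\theta$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes beyond $\min(T/4,\ell_*)$. Set
\[
g_0(t):=\theta(t)\big[z_0(0)+t\,(u_0(0)-\bar u_0(0))\big].
\]
Then $\|g_0\|_{C^1}\le C\delta$, so $g_0$ is admissible for small $\delta$. The function $r:=z^{g_0}-g_0(t)\theta(x)$ vanishes at $x=0$ and equals $z^{g_0}$ wherever $\chi\ne\bar\chi$. Multiplying \eqref{eqz} by $r$ and using \eqref{sign}, we get
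\[
\frac12\frac{d}{dt}\|r\|_2^2+\|r_x\|_2^2\le\int_0^\infty\big(g_0(t)\theta''(x)-g_0'(t)\theta(x)\big)\,r\,dx\le C\delta\|r\|_2 .
\]
By Gronwall's lemma, $\int_0^T\|r_x\|_2^2\,dt\le C\delta^2$. Since $r=z^{g_0}$ for $t\ge T/4$, there is $t_0\in(T/4,T/2)$ with $\|z^{g_0}_x(\cdot,t_0)\|_2\le C\delta$. We fix $\delta$ so small that this is at most $\eps_0$.

\smallskip\noindent{\sc 2. The iteration.}
In view of \eqref{param}, we can apply Lemma~\ref{step} successively with $(g,a,\tau,\eps)=(g_k,t_k,\tau_k,\eps_k)$ and call its output $(g_{k+1},t_{k+1})$. We obtain times $t_k\uparrow t_\infty\le T$ and admissible functions $g_k$ such that
\begin{gather*}
g_k=0\ \text{ in }[t_k,T],\qquad g_{k+1}=g_k\ \text{ in }[0,t_k],\\
\|g_{k+1}-g_k\|_{C^2}\le\eps_k^{5/6},\qquad\|z^{g_k}_x(\cdot,t_k)\|_2\le\eps_k .
\end{gather*}
The $g_k$ converge in $C^2([0,T])$ to an admissible function $g$, which equals $g_k$ in $[0,t_k]$ and vanishes in $[t_\infty,T]$. In particular, $\|z^g_x(\cdot,t_k)\|_2\le\eps_k\to0$. The function $z^g$ has bounded support and belongs to $C^0([0,T];L^2(0,\infty))$, so Poincar\'e's inequality gives $z^g(\cdot,t_\infty)=0$. By \eqref{unique}, $z^g(\cdot,T)=0$. Thus the trajectory with control $v=\bar v+g'$ satisfies \eqref{goal}.
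\end{proof}

\begin{remark}\label{extension}
The conclusion of Theorem~\ref{main} holds for every trajectory with $\bar v\not\equiv0$. Indeed, choose $0<T_0<T_1\le T$ and $m>0$ such that $\bar v\ge m$ in $[T_0,T_1]$ and $\bar u(\cdot,T_0)$ is an $H^2$ function on $(0,\bar\ell(T_0))$ vanishing at $\bar\ell(T_0)$. For large $N$, the supersolution $N(\bar\ell(t)-x)$ dominates $\bar u$ on the parabolic boundary of $Q_{\bar\ell}(T_0,T)$, hence also inside. So $0\le\beta\bar\ell'\le N$ in $(T_0,T)$, and Lemma~\ref{step} holds whenever $[a,a+2\tau]\subset[T_0,T_1]$.

In Step 1, take $g_0(0)=z_0(0)$ and $g_0'=(u_0(0)-\bar u_0(0))\theta_0+c\,\theta_1$. Here $\theta_0\ge0$ is smooth, $\theta_0(0)=1$, and its support is an interval contained in $[0,T_0)$ on which $\bar v\ge\bar v(0)/2$. The function $\theta_1\in C_c^\infty(T_0,T_1)$ has integral $1$, and $c=O(\delta)$ is chosen so that $g_0(T)=0$. If $\bar v(0)=0$, then $u_0(0)-\bar u_0(0)\ge0$, so in all cases $g_0$ is admissible for small $\delta$. It vanishes after a fixed time $T'\in(T_0,T_1)$. With a smaller $\eps_0$, the choice of $t_0$ and the iteration can then be carried out inside $(T',T_1)$.
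\end{remark}

\begin{appendices}

\section{Proofs of Lemma~\ref{linear} and Proposition~\ref{exist}}\label{app}

\begin{proof}[Proof of Lemma~\ref{linear}]
Uniqueness follows on multiplying the equation by $\phi$. In the time $s$, \eqref{fixed} is the heat equation with a drift in $L^2_s(L^\infty_y)$. Galerkin's method, with the multiplier $-p_{yy}$ and Gronwall's lemma, gives a solution $p\in H^{1,2}\cap C^0([a,b];H^1_0(0,1))$. Hence $\phi\in H^{1,2}(Q_\lambda(a,b))$.

We have $\|\phi_x\|_2^2=\lambda^{-1}\int_0^1p_y^2$ and $\phi_t=p_t-(\lambda'/\lambda)yp_y$. The identities
\[
\frac{d}{dt}\int_0^1p_y^2=-2\int_0^1p_tp_{yy},\qquad 2\int_0^1yp_yp_{yy}=p_y(1,t)^2-\int_0^1p_y^2
\]
then yield
\[
\frac{d}{dt}\|\phi_x\|_2^2+\lambda'\,\phi_x(\lambda,t)^2=-2\int_0^\lambda\phi_t\phi_{xx}\,dx=\int_0^\lambda\big(f^2-\phi_t^2-\phi_{xx}^2\big)\,dx .
\]
Since $\lambda'\ge0$, the first two bounds in \eqref{linest} follow. By Rolle's theorem, $\phi_x(\cdot,t)$ has a zero in $(0,\lambda(t))$. So $\|\phi_x\|_\infty^4\le4\|\phi_x\|_2^2\int_0^\lambda\phi_{xx}^2\,dx$, which gives the third bound.
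\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Uniqueness is contained in \eqref{unique}. By the trace theorem \cite[Chapter 4, Section 2]{LM}, there is $V\in H^{1,2}((0,\infty)\times(0,T))$ with $V(0,\cdot)=v$. After a cut-off, $V=0$ for $x\ge\ell_*$. Let $M$ be the constant of Lemma~\ref{linear} for the source $V_{xx}-V_t$ and the initial value $u_0-V(\cdot,0)\in H^1_0(0,\ell_0)$. The set
\[
\mathcal K:=\Big\{\ell\in H^1(0,T):\ \ell(0)=\ell_0,\ \ \ell'\ge0,\ \ \int_0^T|\beta\ell'|^4\,dt\le4M^4\Big\}
\]
is nonempty, convex and compact in $C^0([0,T])$.

For $\ell\in\mathcal K$, let $\phi$ solve \eqref{heat} in $Q_\ell$ with these data. Then $u:=V+\phi$ satisfies all of \eqref{stefan} except possibly the Stefan condition. Define
\[
(\Lambda\ell)(t):=\ell_0-\frac1\beta\int_0^tu_x(\ell(s),s)\,ds .
\]
The maximum principle gives $u\ge0$, so $\Lambda\ell$ is nondecreasing. Since $u_x=\phi_x$ at $x=\ell(t)$, the last bound in \eqref{linest} shows that $\Lambda\ell\in\mathcal K$.

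To see that $\Lambda$ is continuous, let $\ell_n\to\ell$ uniformly in $\mathcal K$. Then $\ell_n'\to\ell'$ weakly in $L^2(0,T)$. By \eqref{linest}, the functions $p_n(y,t):=u_n(y\ell_n(t),t)$ are bounded in $H^{1,2}((0,1)\times(0,T))$, hence relatively compact in $L^2(0,T;H^1(0,1))$. They solve \eqref{fixed} with $\lambda=\ell_n$ and $f=0$, and their initial and boundary values do not depend on $n$. Passing to the limit along subsequences and using uniqueness in Lemma~\ref{linear}, we find that $p_n$ converges weakly in $H^{1,2}$ to $p(y,t):=u(y\ell(t),t)$. Therefore $p_{n,y}(1,\cdot)/\ell_n\to p_y(1,\cdot)/\ell$ weakly in $L^2(0,T)$. So $\Lambda\ell_n\to\Lambda\ell$ pointwise, and uniformly because $\mathcal K$ is compact.

By Schauder's theorem, $\Lambda$ has a fixed point, which gives the required trajectory.
\end{proof}

\end{appendices}

\end{document}
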